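\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Monochromatic Quadrilaterals and the Super-Ramsey Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite configuration $P$ is super-Ramsey if $\R^{n}$ contains a set of at most exponential size in which every $P$-free subset has exponentially small density. The only known examples were the subsets of products of simplices, found by Frankl and R\"odl in 1990, and it was open whether every Ramsey configuration is super-Ramsey. We show that the super-Ramsey sets lie strictly between these two classes. Using the rank of a distance polynomial, we prove that
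\[
\left\{ \sigma_{k}^{e_{k}}\cdots\sigma_{1}^{e_{1}}x:\ e\in\{0,1\}^{k}\right\}
\]
is super-Ramsey whenever $\sigma_{1},\dots,\sigma_{k}$ are reflections with linearly independent normals. In particular, every isosceles trapezoid is exponentially Ramsey. In the other direction, almost every cyclic quadrilateral is Ramsey but not super-Ramsey.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $P$ in Euclidean space, $\chi(\R^{n},P)$ denotes the least number of colors in a coloring of $\R^{n}$ with no monochromatic congruent copy of $P$. The set $P$ is \emph{Ramsey} if this number tends to infinity with $n$, and \emph{exponentially Ramsey} if it grows exponentially. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} showed that a Ramsey set must lie on a sphere, and K\v{r}\'{\i}\v{z} \cite{Kriz1,Kriz2} showed that regular polygons and isosceles trapezoids are Ramsey. A recent preprint of OpenAI \cite{OpenAI} classifies the Ramsey sets, and proves in particular that every set of at most five points on a circle is Ramsey.

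Much less is known about exponential growth. For a pair of points it was established by Frankl and Wilson \cite{FW}, and Davies \cite{Davies} has recently obtained the lower bound $(2+o(1))^{n}$. For an equilateral triangle $\Delta$ it is due to Frankl and R\"odl \cite{FR87}. Naslund \cite{Naslund} found a short proof by the slice rank method, which gives
\[
\chi(\R^{n},\Delta)>(1.01446+o(1))^{n},
\]
and Kupavskii, Sagdeev and Zakharov \cite{KSZ} raised the base to $1.0742$. These bounds for the triangle all come from choosing a finite set $V\subset\R^{n}$ and using the inequality
\[
\chi(\R^{n},P)\geq\frac{|V|}{\alpha(V,P)},
\]
where $\alpha(V,P)$ is the size of the largest subset of $V$ with no copy of $P$. Following Frankl and R\"odl \cite{FR90}, we call $P$ \emph{super-Ramsey} if there are $C,\epsilon>0$ such that for every large $n$ some $V\subset\R^{n}$ satisfies
\[
|V|\leq C^{n}\qquad\text{and}\qquad\frac{|V|}{\alpha(V,P)}\geq(1+\epsilon)^{n}.
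\]
They proved that nondegenerate simplices are super-Ramsey, and that the property is preserved by Cartesian products. Kupavskii, Sagdeev and Zakharov \cite[Section 1.1]{KSZ} point out that the subsets of products of simplices are the only known super-Ramsey sets, and even the only known exponentially Ramsey sets. They also record the problem of whether some Ramsey set fails to be exponentially Ramsey, or fails to be super-Ramsey.

We give a new family of super-Ramsey sets, and we settle the super-Ramsey form of this problem. Let $\sigma_{1},\dots,\sigma_{k}$ be reflections of $\R^{d}$ in affine hyperplanes, which we call mirrors, and suppose that their normals are linearly independent. For $x\in\R^{d}$, we say that
\[
P=\left\{ \sigma_{k}^{e_{k}}\cdots\sigma_{1}^{e_{1}}x:\ e\in\{0,1\}^{k}\right\}
\]
is a \emph{skew box}.

\begin{thm}
\label{thm:boxes}Every skew box $P$ is super-Ramsey, and so
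\[
\chi(\R^{n},P)\geq(1+\epsilon)^{n}
\]
for some $\epsilon=\epsilon(P)>0$ and all large $n$. The sets $V$ can be taken on a sphere of any fixed radius greater than the distance from $x$ to the intersection of the mirrors.
\end{thm}

Perpendicular mirrors give an ordinary box. A simplex $x_{0},\dots,x_{k}$ lies in the skew box for which $x=x_{0}$ and $\sigma_{i}$ exchanges $x_{0}$ and $x_{i}$, and a product of skew boxes is a skew box. Theorem \ref{thm:boxes} therefore contains all the earlier examples, and its proof does not use them. Taking $k=2$, with $\sigma_{1}$ exchanging the ends of a leg and $\sigma_{2}$ the axial symmetry, we obtain every isosceles trapezoid. Apart from the rectangles, these do not lie in any product of simplices. Indeed, their vertices satisfy $x_{1}-x_{2}=\lambda(x_{3}-x_{4})$ with $\lambda>1$, and in each simplex factor this equation forces $x_{1}$ and $x_{2}$ to have the same projection.

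Our second theorem shows that most quadrilaterals behave in the opposite way.

\begin{thm}
\label{thm:quadrilaterals}Let $Q=\{x_{1},x_{2},x_{3},x_{4}\}$ be a convex quadrilateral whose diagonals meet at
\[
t_{1}x_{1}+(1-t_{1})x_{3}=t_{2}x_{2}+(1-t_{2})x_{4}.
\]
If $t_{1},t_{2}$ are algebraically independent over $\Q$, then every finite $V\subset\R^{n}$ with $|V|\geq3$ has a coloring with at most
\[
\exp\left(C(\log|V|)^{2/3}\right)
\]
colors and no monochromatic copy of $Q$, where $C$ depends only on $Q$. If $t_{1}$ is rational and $t_{2}$ is transcendental, the same holds with exponent $1/2$. In both cases $Q$ is not super-Ramsey.
\end{thm}

Combining this with the theorem of \cite{OpenAI} quoted above, which is not used elsewhere in the paper, we obtain:

\begin{cor}
\label{cor:separation}Almost every set of four points on a circle is Ramsey but not super-Ramsey. The same is true of the kite
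\[
(1,0),\quad(-1,0),\quad\left(a,\sqrt{1-a^{2}}\right),\quad\left(a,-\sqrt{1-a^{2}}\right)
\]
for every transcendental $a\in(-1,1)$.
\end{cor}

These kites were introduced by Leader, Russell and Walters \cite{LRW}. Any four points on a circle are obtained from one of them by three reflections in concurrent lines, so the independence of the normals in Theorem \ref{thm:boxes} cannot be relaxed to concurrency of the mirrors. We do not decide whether some Ramsey set fails to be exponentially Ramsey. Theorem \ref{thm:quadrilaterals} shows that an exponential lower bound for a typical cyclic quadrilateral would need sets $V$ of size at least $\exp(cn^{3/2})$.

The proof of Theorem \ref{thm:boxes} has a division of labor resembling that in \cite{Naslund}. There, a condition on each coordinate forces the shape of the configuration, and a polynomial modulo a prime fixes its size, because only one nonzero multiple of the prime is in range. We use such a polynomial once for each mirror. The new ingredient is a finite alphabet, built from a Gaussian measure, on which all the reflections can be carried out one coordinate at a time. Theorem \ref{thm:quadrilaterals} adapts Behrend's construction \cite{Behrend}. That construction needs one point to be a convex combination of the others, which never happens on a circle. Transcendence lets us replace $t_{1},t_{2}$ by symmetric matrices for which the signs are the ones Behrend's argument requires.

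\section{The Slice Rank}

The slice rank was defined by Tao \cite{Tao} in his account of the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. We need it only for functions of two variables, where it is the usual rank of a matrix.

\begin{defn}
Let $X$ be a finite set and $\F$ a field. The slice rank of $G\colon X\times X\to\F$ is the least number of terms in a decomposition
\[
G(x,y)=\sum_{i}f_{i}(x)g_{i}(y).
\]
\end{defn}

If the restriction of $G$ to $B\times B$ is diagonal with nonzero diagonal entries, then $|B|$ is at most the slice rank of $G$. We apply this to a prime power version of the distance polynomial in \cite{Naslund}. The resulting lemma is a case of the Frankl--Wilson theorem \cite{FW}. We work with powers of $2$ because the dimension will later have to be divisible by several moduli of different sizes.

\begin{lem}
\label{lem:rank}Let $M\geq2$ be an integer, and let $q$ be a power of $2$ that is sufficiently large in terms of $M$. Put $h=\lfloor q/M\rfloor$, and let $S\subset\{0,1\}^{2q+2h}$ consist of the vectors with $q+h$ ones. If $B\subset S$ has no two elements with $\|s-s'\|_{2}^{2}=2q$, then
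\[
|B|\leq e^{-cq}|S|,\qquad\text{where }c=\frac{1}{2M^{2}}.
\]
\end{lem}

\begin{proof}
For $s,s'\in S$ write $d(s,s')=\frac{1}{2}\|s-s'\|_{2}^{2}=q+h-\langle s,s'\rangle$, and define $G\colon S\times S\to\F_{2}$ by
\[
G(s,s')=\binom{d(s,s')-1}{q-1}\bmod2.
\]
We have $G(s,s)=1$, since $\binom{-1}{q-1}=\pm1$. For $s\neq s'$, Lucas's theorem shows that $G(s,s')\neq0$ exactly when $q$ divides $d(s,s')$. As $0<d(s,s')\leq q+h<2q$, this means that $d(s,s')=q$. Thus $G$ is the identity matrix on $B\times B$.

The binomial coefficient defining $G$ is an integer-valued polynomial of degree $q-1$ in $\langle s,s'\rangle$. It is therefore an integer combination of the functions
\[
\binom{\langle s,s'\rangle}{i}=\sum_{|I|=i}\ \prod_{l\in I}s_{l}\prod_{l\in I}s_{l}',\qquad0\leq i<q.
\]
Counting the terms and applying Hoeffding's inequality, we get
\[
|B|\leq\sum_{i<q}\binom{2q+2h}{i}\leq2^{2q+2h}\exp\left(-\frac{h^{2}}{q+h}\right).
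\]
The lemma follows, since $|S|\geq2^{2q+2h}/(3q+1)$ and $h^{2}/(q+h)\geq(\frac{2}{3}-o(1))q/M^{2}$.
\end{proof}

\section{The Alphabet}

Fix a skew box $P$ with $k\geq1$ mirrors. The mirrors have a common point because their normals are independent. Let $o$ be the point of their intersection nearest to $x$, and fix $R>\|x-o\|_{2}$. Extend the reflections to $\R^{d}\times\R$ so that they preserve the last coordinate, and place the origin at $\left(o,\sqrt{R^{2}-\|x-o\|_{2}^{2}}\right)$. Then $\|x\|_{2}=R$, and
\[
\sigma_{j}y=y-2\langle y,v_{j}\rangle v_{j}
\]
for unit normals $v_{1},\dots,v_{k}$. With $v_{0}=x/R$, the vectors $v_{0},\dots,v_{k}$ are linearly independent, so their Gram matrix $g=(g_{ij})$ is positive definite.

Let $E_{j}$ be the span of $v_{0},\dots,v_{j}$, and let
\[
P_{0}=\{x\},\qquad P_{j}=P_{j-1}\cup\sigma_{j}P_{j-1}.
\]
Then $\sigma_{j}E_{j}=E_{j}$, $P_{j}\subset E_{j}$ and $P_{k}=P$. We identify a linear functional $z$ on $E_{j}$ with the vector $(z_{0},\dots,z_{j})\in\R^{j+1}$, where $z_{i}=z(v_{i})$. Restriction to $E_{j-1}$ deletes the last coordinate, and $z\mapsto z\circ\sigma_{j}$ is the linear involution
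\[
\tau_{j}(z_{0},\dots,z_{j})=\left(z_{0}-2g_{0j}z_{j},\ \dots,\ z_{j-1}-2g_{j-1,j}z_{j},\ -z_{j}\right).
\]
For a measure $\mu$, we write $\mu_{j}$ for its marginal on the coordinates $z_{0},\dots,z_{j}$, and $m(\mu)$ for the matrix of second moments $\int z_{i}z_{j}\,d\mu$.

\begin{defn}
A nonzero, nonnegative, finitely supported measure $\mu$ on $\R^{l+1}$, where $l\leq k$, is \emph{admissible} if for each $1\leq j\leq l$
\begin{enumerate}
\item[(a)] $\mu_{j}$ is invariant under $\tau_{j}$, and
\item[(b)] $\mu_{j}(a,0)>0$ for every $a\in\R^{j}$ with $\mu_{j-1}(a)>0$.
\end{enumerate}
\end{defn}

We want an admissible measure with $m(\mu)=g$. The Gaussian with covariance $g$ satisfies (a), but the reflections will usually generate an infinite group, so we cannot make it finitely supported by averaging over orbits. Instead we find a discrete approximation and then repair it. Approximations by vectors with a common distribution of coordinates were used for simplices by Matou\v{s}ek and R\"odl \cite{MR} and by Frankl and R\"odl \cite{FR04}, and finite arrays with equal marginals also play a role in \cite{OpenAI}.

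For a signed measure $\lambda$ put $\|\lambda\|=\int\|z\|_{2}^{2}\,d|\lambda|$. This seminorm does not increase under taking marginals, it bounds every entry of $m(\lambda)$, and $\|\tau_{j}\lambda\|=O(\|\lambda\|)$. In this section, the constants in $O(\eta)$ depend only on $g$.

\begin{lem}
\label{lem:repair}Let $\eta>0$, and let $\nu$ be a nonzero, nonnegative, finitely supported measure on $\R^{l+1}$ with $\|\nu_{j}-\tau_{j}\nu_{j}\|\leq\eta$ for $1\leq j\leq l$. Then there is an admissible $\mu\geq\nu$ with $\|\mu-\nu\|=O(\eta)$.
\end{lem}

\begin{proof}
We use induction on $l$, taking $\mu=\nu$ when $l=0$. For $l\geq1$, the pointwise maximum $\nu'=\max(\nu,\tau_{l}\nu)$ is invariant under $\tau_{l}$, and $\|\nu'-\nu\|\leq\eta$. Its marginal $\nu_{l-1}'$ satisfies the hypothesis with $O(\eta)$ in place of $\eta$. Hence there is an admissible $\kappa\geq\nu_{l-1}'$ on $\R^{l}$ with $\|\kappa-\nu_{l-1}'\|=O(\eta)$. After multiplying $\kappa$ by a number slightly greater than $1$, we may also assume that $\kappa>\nu_{l-1}'$ throughout the support of $\kappa$. Set
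\[
\mu=\nu'+(\kappa-\nu_{l-1}')\times\delta_{0}.
\]
Then $\mu_{l-1}=\kappa$, which gives (a) and (b) for $j<l$. For $j=l$, condition (a) holds because $\tau_{l}$ fixes each point $(a,0)$, and (b) holds by the strict inequality.
\end{proof}

\begin{lem}
\label{lem:alphabet}There is an admissible probability measure $\mu$ on $\R^{k+1}$ with rational weights and $m(\mu)=g$.
\end{lem}

\begin{proof}
Let $\mathcal{L}$ be the space of symmetric matrices $H$ such that $H_{ij}=g_{ij}H_{jj}$ for $0\leq i<j\leq k$. It contains $g$. For $i<j$ the map $\tau_{j}$ preserves $z_{i}-g_{ij}z_{j}$ and negates $z_{j}$. Consequently (a) implies that $\int(z_{i}-g_{ij}z_{j})z_{j}\,d\mu=0$, that is, $m(\mu)\in\mathcal{L}$.

Let $\mathcal{K}\subset\mathcal{L}$ be the set of matrices $m(\mu)$, where $\mu$ is admissible with rational weights. Such measures can be added, and can be dilated by any real factor $t>0$, which multiplies $m(\mu)$ by $t^{2}$. Hence $\mathcal{K}$ is convex, and each of its elements comes from a probability measure of this kind. A convex set in a finite dimensional space has the same interior as its closure. It is therefore enough to show that every positive definite $H\in\mathcal{L}$ lies in the closure of $\mathcal{K}$.

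Let $\varphi$ be the density of the centered Gaussian with covariance $H$, and let $\varphi_{j}$ be its marginals. Since $H\in\mathcal{L}$, the variable $z_{j}$ is independent of $(z_{i}-g_{ij}z_{j})_{i<j}$, and so $\varphi_{j}\circ\tau_{j}=\varphi_{j}$. Given $\eta>0$, choose a nonzero continuous function $\psi$ of compact support with $0\leq\psi\leq\varphi$ and $\int\|z\|_{2}^{2}(\varphi-\psi)\,dz\leq\eta$. Its marginals satisfy
\begin{equation}
\int\|z\|_{2}^{2}\,\left|\psi_{j}-\psi_{j}\circ\tau_{j}\right|dz=O(\eta).\label{eq:cutoff}
\end{equation}

Let $N$ be a large integer. We define locally finite, discrete, $1$-periodic measures $\lambda_{k},\lambda_{k-1},\dots,\lambda_{0}$ on $\R$, in that order. Given $\lambda_{j}$ for all $j>i$, consider the finite set
\[
\Xi_{i}=\left\{ 2g_{ij}y:\ j>i,\ \lambda_{j}(y)>0,\ |y|\leq N\right\} .
\]
Let $\lambda_{i}$ be the periodic lift of the distribution of
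\[
U+\sum_{\xi\in\Xi_{i}}b_{\xi}\xi\pmod1,
\]
where $U$ is uniform on $\frac{1}{N}\Z/\Z$, each $b_{\xi}$ is uniform on $\{-N,\dots,N\}$, and these variables are independent. The measure $\lambda_{i}$ is symmetric about $0$, and gives mass $1/N$ to every half-open interval of length $1/N$. Translating it by an element of $\Xi_{i}$ changes it by a signed measure of total variation at most $1/N$ per period.

Put $\Lambda_{j}=\lambda_{0}\times\cdots\times\lambda_{j}$. The map $\tau_{j}$ sends the slice $z_{j}=y$ to the slice $z_{j}=-y$, translating the $i$th coordinate by $-2g_{ij}y$ for each $i<j$. By the properties just listed, the total variation of $\Lambda_{j}-\tau_{j}\Lambda_{j}$ on any fixed bounded set tends to $0$ as $N\to\infty$.

Now let $\nu=\psi\Lambda_{k}$, which has finite support. Integrals against the $\lambda_{i}$ are averages of Riemann sums of mesh $1/N$, so the density of $\nu_{j}$ with respect to $\Lambda_{j}$ converges uniformly to $\psi_{j}$, and its support stays bounded. It follows that as $N\to\infty$
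\[
\|\nu_{j}-\tau_{j}\nu_{j}\|\longrightarrow\int\|z\|_{2}^{2}\,\left|\psi_{j}-\psi_{j}\circ\tau_{j}\right|dz,\qquad m(\nu)\longrightarrow m(\psi\,dz)=H+O(\eta).
\]
By (\ref{eq:cutoff}) and Lemma \ref{lem:repair}, there is an admissible $\mu$ with $m(\mu)=H+O(\eta)$. Once the support of $\mu$ is fixed, (a) is a homogeneous linear system with integer coefficients in the weights, and (b) holds for all positive weights. We can therefore make the weights rational by an arbitrarily small change. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Main Result}

Fix $\mu$ as in Lemma \ref{lem:alphabet}, and let $M\geq2$ be a common denominator of its weights. Let $\Omega_{j}$ be the support of $\mu_{j}$. For $n$ divisible by $M$, let $T_{j}\subset\Omega_{j}^{n}$ be the set of words in which each letter $z$ occurs exactly $n\mu_{j}(z)$ times. The letters are functionals on $E_{j}$, so a word $w=(z^{1},\dots,z^{n})\in T_{j}$ defines a linear map
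\[
\iota_{w}\colon E_{j}\to\R^{n},\qquad\iota_{w}(y)=\frac{1}{\sqrt{n}}\left(z^{1}(y),\dots,z^{n}(y)\right).
\]
This map is an isometry, because $m(\mu)=g$. We take
\[
V=\left\{ \iota_{w}(x):\ w\in T_{0}\right\} .
\]
This set lies on the sphere of radius $R$, and $|V|=|T_{0}|\leq|\Omega_{0}|^{n}$. For $A\subset V$ define
\[
A_{j}=\left\{ w\in T_{j}:\ \iota_{w}(P_{j})\subset A\right\} ,\qquad\alpha_{j}=\frac{|A_{j}|}{|T_{j}|},
\]
so that $\alpha_{0}=|A|/|V|$. Theorem \ref{thm:boxes} is obtained by iterating the next proposition, which is close in spirit to Frankl and R\"odl's theorem on intersection patterns of partitions \cite{FR87}.

\begin{prop}
\label{prop:step}Let $q$ be a power of $2$, sufficiently large in terms of $M$, and suppose that $Mq$ divides $n$. Then for every $A\subset V$ and $1\leq j\leq k$,
\[
\alpha_{j-1}\leq e^{-cq}+e^{5q}\alpha_{j},\qquad\text{where }c=\frac{1}{2M^{2}}.
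\]
\end{prop}

\begin{proof}
For $z\in\Omega_{j}$, let $z^{-}$ and $z^{+}$ be the restrictions of $z$ and $\tau_{j}z$ to $E_{j-1}$. Applying these maps letter by letter to $w\in T_{j}$ gives two words $w^{-}$ and $w^{+}$, and both lie in $T_{j-1}$ by (a). Since
\[
\iota_{w}(P_{j})=\iota_{w^{-}}(P_{j-1})\cup\iota_{w^{+}}(P_{j-1}),
\]
we have
\begin{equation}
w\in A_{j}\quad\text{if and only if}\quad w^{-},w^{+}\in A_{j-1}.\label{eq:faces}
\end{equation}

Let $h$ and $S$ be as in Lemma \ref{lem:rank}, and call $(s,s')\in S\times S$ an edge if $\|s-s'\|_{2}^{2}=2q$. In an edge, each of the patterns $(0,1)$ and $(1,0)$ occurs in $q$ coordinates, and each of $(0,0)$ and $(1,1)$ occurs in $h$ coordinates.

Put $K=n/q$. To each $s\in S$ we attach a word $\Phi(s)$ over $\Omega_{j-1}$, whose parts are written in an order that does not depend on $s$. For every $z\in\Omega_{j}$ with $z_{j}>0$, write $K\mu_{j}(z)$ copies of $s$, replacing $0$ by $z^{-}$ and $1$ by $z^{+}$. Then append each letter $a\in\Omega_{j-1}$ exactly
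\begin{equation}
n\mu_{j}(a,0)-hK\sum_{z^{-}=a,\ z_{j}\neq0}\mu_{j}(z)\label{eq:padding}
\end{equation}
times. These multiplicities are integers because $M$ divides $K$. The number (\ref{eq:padding}) is nonnegative, since $hK\leq n/M$, and $\mu_{j}(a,0)\geq1/M$ by (b).

We claim that for every edge $(s,s')$ there is a word $w\in T_{j}$ with $w^{-}=\Phi(s)$ and $w^{+}=\Phi(s')$. In a block belonging to $z$, let $w$ have the letter
\[
z,\qquad\tau_{j}z,\qquad(z^{-},0),\qquad(z^{+},0)
\]
in the coordinates with pattern $(0,1)$, $(1,0)$, $(0,0)$, $(1,1)$ respectively. In the place of an appended letter $a$, let $w$ have the letter $(a,0)$. Then $w^{-}$ and $w^{+}$ are as required. As $\tau_{j}$ preserves $\mu_{j}$ and negates $z_{j}$, each $z$ with $z_{j}\neq0$ occurs $qK\mu_{j}(z)=n\mu_{j}(z)$ times in $w$. As $z^{+}=(\tau_{j}z)^{-}$, the number of occurrences of $(a,0)$ inside the blocks is the term subtracted in (\ref{eq:padding}), so this letter occurs $n\mu_{j}(a,0)$ times in all. This proves the claim. Every $s$ belongs to an edge, so it also follows that $\Phi(S)\subset T_{j-1}$.

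Let $\pi$ be a uniformly random permutation of the $n$ coordinates, and let
\[
B=\left\{ s\in S:\ \pi\Phi(s)\in A_{j-1}\right\} .
\]
Each $\pi\Phi(s)$ is uniform on $T_{j-1}$, so the expectation of $|B|/|S|$ is $\alpha_{j-1}$. For a fixed edge with associated word $w$, the word $\pi w$ is uniform on $T_{j}$. By (\ref{eq:faces}), both ends of that edge lie in $B$ with probability $\alpha_{j}$. The probability that $B$ contains some edge is therefore at most
\[
|S|^{2}\alpha_{j}\leq2^{6q}\alpha_{j}\leq e^{5q}\alpha_{j}.
\]
When $B$ contains no edge, Lemma \ref{lem:rank} gives $|B|/|S|\leq e^{-cq}$. Taking expectations proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxes}]
As in the product theorem of \cite{FR90}, we use a different scale at each step. Fix a power of two $L$ with $cL\geq7$. For a large power of two $q$, put
\[
q_{j}=L^{j-1}q\quad(1\leq j\leq k),\qquad n=Mq_{k}.
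\]
Suppose that $A\subset V$ contains no copy of $P$, so that $\alpha_{k}=0$. We show by downward induction on $j$ that $\alpha_{j-1}\leq2e^{-cq_{j}}$. For $j=k$ this follows from Proposition \ref{prop:step} with modulus $q_{k}$. For $j<k$, the proposition with modulus $q_{j}$ gives
\[
\alpha_{j-1}\leq e^{-cq_{j}}+2e^{(5-cL)q_{j}}\leq e^{-cq_{j}}+2e^{-2q_{j}}\leq2e^{-cq_{j}}.
\]
The case $j=1$ says that
\[
\frac{\alpha(V,P)}{|V|}\leq2\exp\left(-\frac{cn}{ML^{k-1}}\right).
\]
Every large dimension $n'$ satisfies $n\leq n'<2n$ for one of these values of $n$. Regarding $V$ as a subset of $\R^{n'}$ completes the proof.
\end{proof}

\section{Cyclic Quadrilaterals}

Theorem \ref{thm:quadrilaterals} comes from a statement about a single linear equation. Its proof uses Behrend's construction on a torus, as in Green and Wolf \cite{GW}. The transfer of such constructions to arbitrary finite sets goes back to Koml\'os, Sulyok and Szemer\'edi \cite{KSS} in the case of integer coefficients.

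\begin{prop}
\label{prop:behrend}Let $r\geq1$, and let $t=(t_{1},\dots,t_{r})\in\R^{r}$ have algebraically independent coordinates. Let $a_{1},\dots,a_{4}$ be rational polynomials of degree at most $1$ in $r$ variables whose sum is zero, and suppose that $a_{1},a_{2},a_{3}$ are all positive at some point of $\R^{r}$. Then every finite $V\subset\R^{n}$ with $|V|\geq3$ has a coloring with at most
\[
\exp\left(C(\log|V|)^{\frac{r}{r+1}}\right)
\]
colors in which every monochromatic solution of
\begin{equation}
a_{1}(t)x_{1}+a_{2}(t)x_{2}+a_{3}(t)x_{3}+a_{4}(t)x_{4}=0\label{eq:linear}
\end{equation}
has $x_{1}=x_{2}=x_{3}=x_{4}$. The constant $C$ depends only on $r$ and the polynomials $a_{i}$.
\end{prop}

\begin{proof}
Applying a linear functional that is injective on $V$, we may assume that $V\subset\R$. An invertible rational affine change of variables preserves algebraic independence. After making such a change and multiplying (\ref{eq:linear}) by a positive integer, we may assume that the $a_{i}$ have integer coefficients and that
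\begin{equation}
a_{1},a_{2},a_{3}\geq1\quad\text{on }[-2,2]^{r}.\label{eq:positive}
\end{equation}
The point $t$ itself need not lie in this cube.

Define the Chebyshev polynomials by $U_{-1}=0$, $U_{0}=1$ and
\begin{equation}
yU_{j}(y)=U_{j+1}(y)+U_{j-1}(y).\label{eq:chebyshev}
\end{equation}
For an integer $D\geq1$, let $J=\{0,\dots,D-1\}^{r}$ and $J'=\{0,\dots,D\}^{r}\setminus J$. The real numbers
\[
u_{\mathbf{j}}=U_{j_{1}}(t_{1})\cdots U_{j_{r}}(t_{r}),\qquad\mathbf{j}\in J\cup J',
\]
are linearly independent over $\Q$. Collect them into the vectors $u\in\R^{J}$ and $u'\in\R^{J'}$. By (\ref{eq:chebyshev}) there are integer matrices $M_{i},N_{i}$ such that
\begin{equation}
a_{i}(t)u=M_{i}u+N_{i}u',\qquad\sum_{i=1}^{4}M_{i}=0,\qquad\sum_{i=1}^{4}N_{i}=0.\label{eq:matrices}
\end{equation}
Here $M_{i}=a_{i}(W_{1},\dots,W_{r})$, where $W_{l}$ is the adjacency matrix of the edges of the grid $J$ in direction $l$. The $W_{l}$ are commuting symmetric matrices with eigenvalues in $[-2,2]$. By (\ref{eq:positive}), the matrices $M_{1},M_{2},M_{3}$ are symmetric and all their eigenvalues are at least $1$. Let $K$ be a positive integer, independent of $D$, that bounds the sum of the absolute values in any row of the block matrix $(M_{1},M_{2},M_{3},N_{1},N_{2},N_{3})$.

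For $\theta\in\R$ and $x\in V$, let $Y(x)\in[0,1)^{J}$ and $Z(x)\in[0,1)^{J'}$ be the coordinatewise fractional parts of $\theta xu$ and $\theta xu'$. Put
\[
\eta=\frac{1}{2}|V|^{-2/|J|},\qquad\zeta=\frac{\eta^{2}}{6K|J|}.
\]
For $x\neq x'$, the Kronecker--Weyl theorem shows that $\theta(x-x')u$ is equidistributed modulo $\Z^{J}$ as $\theta$ runs over $[0,\infty)$. The set of $\theta$ for which all its coordinates are within $\eta$ of an integer thus has density $(2\eta)^{|J|}=|V|^{-2}$. There are fewer than $|V|^{2}$ pairs, so we can fix $\theta$ such that
\begin{equation}
\|Y(x)-Y(x')\|_{2}\geq\eta\quad\text{for all distinct }x,x'\in V.\label{eq:separated}
\end{equation}

Let $f_{i}(x)=\langle Y(x),M_{i}Y(x)\rangle$, and give $x\in V$ the color
\[
\left(\lfloor KY(x)\rfloor,\ \left\lfloor \frac{Z(x)}{\zeta}\right\rfloor ,\ \left\lfloor \frac{f_{1}(x)}{\zeta}\right\rfloor ,\ \left\lfloor \frac{f_{2}(x)}{\zeta}\right\rfloor ,\ \left\lfloor \frac{f_{3}(x)}{\zeta}\right\rfloor \right),
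\]
where the floors are taken coordinatewise. Suppose that $x_{1},\dots,x_{4}$ have the same color and satisfy (\ref{eq:linear}). For $i\leq3$ put $y_{i}=Y(x_{i})-Y(x_{4})$ and $z_{i}=Z(x_{i})-Z(x_{4})$, so that $\|y_{i}\|_{\infty}<1/K$ and $\|z_{i}\|_{\infty}<\zeta<1/K$. Multiplying (\ref{eq:linear}) by $\theta u$ and using (\ref{eq:matrices}), we find that
\[
\sum_{i=1}^{3}(M_{i}y_{i}+N_{i}z_{i})=\sum_{i=1}^{4}\left(M_{i}Y(x_{i})+N_{i}Z(x_{i})\right)\in\Z^{J}.
\]
Every entry on the left has absolute value less than $1$, so this vector is zero. In particular $\|\sum_{i\leq3}M_{i}y_{i}\|_{\infty}\leq K\zeta$. Using the eigenvalue bound and then the symmetry of the $M_{i}$, we obtain
\begin{align*}
\sum_{i=1}^{3}\|y_{i}\|_{2}^{2}\leq\sum_{i=1}^{3}\langle y_{i},M_{i}y_{i}\rangle & =\sum_{i=1}^{3}\left(f_{i}(x_{i})-f_{i}(x_{4})\right)-2\left\langle Y(x_{4}),\sum_{i=1}^{3}M_{i}y_{i}\right\rangle \\
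 & \leq3\zeta+2K|J|\zeta<\eta^{2}.
\end{align*}
By (\ref{eq:separated}), the four points coincide.

It remains to count the colors. Since $|f_{i}(x)|\leq K|J|$, there are at most
\[
K^{|J|}\left(\frac{2}{\zeta}\right)^{|J'|}\left(\frac{4K|J|}{\zeta}\right)^{3}
\]
of them. We have $|J|=D^{r}$, $|J'|=O(D^{r-1})$ and $\log(1/\zeta)=O\left(\log(2D)+D^{-r}\log|V|\right)$, so the logarithm of this number is
\[
O\left(D^{r}+\frac{\log|V|}{D}\right).
\]
The choice $D=\lceil(\log|V|)^{1/(r+1)}\rceil$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadrilaterals}]
Isometries preserve affine relations, so every copy of $Q$ is a solution of (\ref{eq:linear}) with coefficients
\[
(t_{1},\ -t_{2},\ 1-t_{1},\ t_{2}-1).
\]
The first three are positive when $0<t_{1}<1$ and $t_{2}<0$. Proposition \ref{prop:behrend} therefore applies with $r=2$ in the first case, and with $r=1$ and the single variable $t_{2}$ in the second. If $|V|$ is at most exponential in $n$, the largest color class shows that
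\[
\frac{|V|}{\alpha(V,Q)}\leq\exp\left(O(n^{2/3})\right),
\]
and so $Q$ is not super-Ramsey.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:separation}]
Any four points on a circle form a Ramsey set by \cite{OpenAI}. For the kite we may take $t_{1}=1/2$ and $t_{2}=(1+a)/2$, and Theorem \ref{thm:quadrilaterals} applies.

The quadruples of distinct points in counterclockwise order on a circle form a connected analytic manifold, on which $t_{1}$ and $t_{2}$ are analytic functions. Every value $(t_{1},t_{2})\in(0,1)^{2}$ occurs. Indeed, take two segments that cross in these ratios and whose lengths satisfy
\[
t_{1}(1-t_{1})\ell_{1}^{2}=t_{2}(1-t_{2})\ell_{2}^{2}.
\]
Their endpoints lie on a circle by the converse of the intersecting chords theorem, and we may rescale and reflect as needed. Hence each nonzero rational polynomial in $t_{1},t_{2}$ is a nonzero analytic function of the quadruple, and it vanishes on a set of measure zero. There are countably many such polynomials, so $t_{1}$ and $t_{2}$ are algebraically independent almost everywhere, and Theorem \ref{thm:quadrilaterals} applies again.
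\end{proof}

\end{document}
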